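# A short proof that covering sequences meet the sphere-covering bound up to a constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ta and Vu recently constructed $q$-ary covering sequences of span $n$ and fixed radius $R$ with length at most $(2q^RR^{R+1}+o(1))\,q^n/n^R$. We give a one-page proof of their theorem by a different explicit construction, with the constant $q^R(R+1)^R\le 2q^RR^{R+1}$. We repeat each word of a checksum code periodically, add one fixed sequence to it, and concatenate the results. The only outside fact used is the existence of de Bruijn sequences.

## 1. Introduction

Fix integers $q\ge2$ and $R\ge1$, and take the alphabet to be $\mathbb Z_q=\mathbb Z/q\mathbb Z$. A cyclic sequence is an *$(n,R)$-covering sequence* if every word of $\mathbb Z_q^n$ is within Hamming distance $R$ of one of its windows of $n$ consecutive symbols. Let $\mathcal L_q(n,R)$ be the least length of such a sequence. Throughout, $o(1)$ refers to $n\to\infty$ with $q$ and $R$ fixed. The sphere-covering bound is

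$$
\mathcal L_q(n,R)\ge \frac{q^n}{V_q(n,R)},\qquad
V_q(n,R)=\sum_{j=0}^R\binom nj(q-1)^j=(1+o(1))\frac{(q-1)^Rn^R}{R!}. \tag{1}
$$

### Previous results

Chung and Cooper [3] introduced covering sequences and showed that (1) is tight up to a factor $O(\log n)$ when $q$ is a prime power. V. H. Vu [10] extended this to all $q$.

Chee, Etzion, Ta and V. K. Vu [2] obtained a constant factor for $q=2$, $R=1$ and $n\in\{2^a-1,2^a\}$. Etzion [5] used cyclic and constacyclic codes to obtain small constant factors for further special lengths over finite fields.

The general case was settled by Ta and V. K. Vu [9]. They gave an explicit construction showing that, for all $q\ge2$ and $R\ge1$,

$$
\mathcal L_q(n,R)\le\bigl(2q^RR^{R+1}+o(1)\bigr)\frac{q^n}{n^R}. \tag{2}
$$

To our knowledge, theirs is the only previous proof of a constant-factor bound for all large $n$. It has four stages:

1. Design a linear shift register whose output windows form a code of covering radius one.
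2. Split its state space into cycles, and bound their number by a short-cycle estimate.
3. Interleave every $R$-tuple of cycles along every diagonal orbit of phases.
4. Bound the number of resulting sequences by a second estimate, and concatenate them.

### What is new

We give a much shorter proof of the following form of (2).

**Theorem.** *For all fixed $q\ge2$ and $R\ge1$, an explicit deterministic construction gives*

$$
\mathcal L_q(n,R)\le\bigl(q^R(R+1)^R+o(1)\bigr)\frac{q^n}{n^R}
=\left(\frac{q^R(q-1)^R(R+1)^R}{R!}+o(1)\right)\frac{q^n}{V_q(n,R)}.
$$

This implies (2), because $(R+1)^R\le 2R^{R+1}$. Equality holds for $R=1$. For $R\ge2$ the new constant is strictly smaller, since $(1+1/R)^R<e<2R$.

The proof treats every radius at once. Its code need not be cyclic or come from a shift register, and the pieces we concatenate all have the same length. There are therefore no cycles to count and nothing to interleave.

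**The idea.** Write $n=N+k$ with $k$ small. A word $y$ of length $n$ has period $N$ exactly when its $k$ differences $y_{i+N}-y_i$ vanish. From a de Bruijn sequence we build one sequence $s$ whose windows run through all $q^k$ values of these differences. Every word is then a window of $s$ plus a word of period $N$, and we round the periodic part to a codeword of length $N$. Since $k$ positions of the period occur twice in the window, the rounding should leave those positions alone.

## 2. The proof

We use the classical fact [1] that for every $k\ge1$ there is a *de Bruijn sequence* of order $k$. This is a sequence $b_0,b_1,\dots$ over $\mathbb Z_q$, of period $q^k$, such that every word of $\mathbb Z_q^k$ equals $(b_t,\dots,b_{t+k-1})$ for some $0\le t<q^k$. It can be read off an Euler circuit of the digraph in which each word of length $k$ is an edge from its first $k-1$ symbols to its last $k-1$ symbols. An explicit choice is given in [6].

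Subscripts of words in $\mathbb Z_q^N$ are read modulo $N$. Call a code $C\subseteq\mathbb Z_q^N$ **$k$-good** if, for every $z\in\mathbb Z_q^N$ and every integer $t$, one can turn $z$ into a word of $C$ by changing at most $R$ symbols, none of them in positions $t,\dots,t+k-1$.

**Lemma 1.** *Let $1\le k\le N$ and $n=N+k$. If $C\subseteq\mathbb Z_q^N$ is $k$-good, then*

$$\mathcal L_q(n,R)\le(q^k+n-1)\,|C|.$$

*Proof.* Let $b$ be a de Bruijn sequence of order $k$, and define

$$
s_0=\dots=s_{N-1}=0,\qquad s_{j+N}=s_j+b_j\quad(j\ge0).
$$

For each $c\in C$ form the word

$$
x^c=(s_j+c_j)_{0\le j<q^k+n-1}.
$$

We claim that the concatenation of these $|C|$ words is an $(n,R)$-covering sequence.

Given $y=(y_0,\dots,y_{n-1})$, choose $0\le t<q^k$ such that $b_{t+i}=y_{i+N}-y_i$ for $0\le i<k$. We also have $b_{t+i}=s_{t+i+N}-s_{t+i}$, so the word $(y_i-s_{t+i})_{0\le i<n}$ has period $N$. Hence there is $z\in\mathbb Z_q^N$ with

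$$
y_i=s_{t+i}+z_{t+i}\qquad(0\le i<n).
$$

Choose $c\in C$ that differs from $z$ in at most $R$ positions, none of them among $t,\dots,t+k-1$. The window $(s_{t+i}+c_{t+i})_{0\le i<n}$ of $x^c$ differs from $y$ exactly at those $i$ with $c_{t+i}\ne z_{t+i}$. Every residue modulo $N$ other than $t,\dots,t+k-1$ occurs just once among $t,\dots,t+n-1$. So there are at most $R$ such $i$. ∎

**Lemma 2.** *Let $k,r\ge1$, $M=q^r$ and $N\ge(R+1)(M+k)$. Then there is an explicit $k$-good code $C\subseteq\mathbb Z_q^N$ with $|C|=q^N/M^R$.*

*Proof.* List the elements of $\mathbb Z_q^r$ as $g_0,\dots,g_{M-1}$. Define the *checksum* of a block $(u_0,\dots,u_{M-1})\in\mathbb Z_q^M$ to be $\sum_j u_jg_j\in\mathbb Z_q^r$. Adding $1$ to $u_j$ adds $g_j$ to the checksum. Thus we can give a block any prescribed checksum by changing at most one symbol. The checksum is a surjective homomorphism, so it takes each of its $M$ values equally often.

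Among the $N$ positions, mark $R+1$ blocks of length $M$, starting at positions $a(M+k)$ for $0\le a\le R$. Cyclically consecutive blocks are separated by at least $k$ unmarked positions. Let

$$
C=\{c\in\mathbb Z_q^N:\ \text{all } R+1 \text{ blocks of } c \text{ have the same checksum}\}.
$$

The blocks are disjoint, so $|C|=q^N/M^R$.

Any $k$ cyclically consecutive positions meet at most one block. Given $z$, leave that block untouched (or the first block, if none is met). Change at most one symbol in each of the other $R$ blocks to match its checksum. The result lies in $C$, so $C$ is $k$-good. ∎

**Proof of the Theorem.** Let $n$ be large, $k=\lfloor\sqrt n\rfloor$ and $N=n-k$. Let $M$ be the largest power of $q$ with $(R+1)(M+k)\le N$. By maximality,

$$
qM>\frac N{R+1}-k=(1-o(1))\frac n{R+1}.
$$

Lemmas 1 and 2 give

$$
\mathcal L_q(n,R)\le(q^k+n-1)\frac{q^{n-k}}{M^R}
=(1+o(1))\frac{q^n}{M^R}
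\le\bigl(q^R(R+1)^R+o(1)\bigr)\frac{q^n}{n^R}.
$$

The second form of the bound follows from (1). ∎

## 3. A by-product

This section is not needed for the Theorem. It shows that Lemma 1 also turns arbitrary covering codes into covering sequences. Let $K_q(m,R)$ be the least size of a code in $\mathbb Z_q^m$ with covering radius at most $R$, and put

$$
\mu_q(R)=\limsup_{m\to\infty}\frac{K_q(m,R)\,V_q(m,R)}{q^m}.
$$

**Proposition.** *For all $q\ge2$ and $R\ge1$,*

$$
\limsup_{n\to\infty}\frac{\mathcal L_q(n,R)\,V_q(n,R)}{q^n}\le e(R+1)\,\mu_q(R).
$$

*Proof.* Take $k=\lfloor\sqrt n\rfloor$, $N=n-k$, $\ell=\lceil N/(R+1)\rceil$ and $m=N-\ell-k$. For $0\le a\le R$, let $J_a$ be the set of $\ell+k$ consecutive positions modulo $N$ starting at $a\ell$. For $0\le t<N$, the positions $t,\dots,t+k-1$ all lie in $J_{\lfloor t/\ell\rfloor}$.

Fix a smallest code of length $m$ and covering radius at most $R$. Let $C_a$ consist of the words that are arbitrary on $J_a$ and spell a word of this code on the other $m$ positions. Then $C_0\cup\dots\cup C_R$ is $k$-good and has at most $(R+1)q^{N-m}K_q(m,R)$ words. By Lemma 1,

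$$
\mathcal L_q(n,R)\le(1+o(1))(R+1)\,q^{n-m}K_q(m,R).
$$

Finally, $m/n\to R/(R+1)$, so $V_q(n,R)/V_q(m,R)\to(1+1/R)^R<e$. ∎

For example, Krivelevich, Sudakov and Vu [7] proved by a probabilistic argument that $\mu_2(R)=O(R\log R)$ as $R\to\infty$. For each fixed $R\ge2$ and all large $n$, there are therefore binary covering sequences within a factor $O(R^2\log R)$ of the sphere-covering bound. The factor given by (2) is $2^{R+1}R^{R+1}/R!$, which is exponential in $R$.

## 4. Credit for ingredients

The checksum is the usual Hamming syndrome. Making every syndrome a column of the parity-check matrix, so that $q$ need not be a prime power, is also a step in [9]. Requiring several blocks to have equal syndromes is an instance of the blockwise direct sum of codes; see [4]. The passage from $b$ to $s$ is a lag-$N$ analogue of inverting Lempel's difference map [8]. Concatenating pieces at a cost of $n-1$ extra symbols each is standard [2].
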